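\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Gaussian Fluctuations from a Linear Loop Equation]{Gaussian Fluctuations of Eigenvalues from a Linear Loop Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Gustavsson and O'Rourke on the joint Gaussian fluctuations of individual eigenvalues of the GOE, GUE and GSE.

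The proof starts from the joint density of the eigenvalues and uses no other result of random matrix theory. Dividing the loop equation by a random factor that cannot vanish makes it linear. One application of the linear equation gives the optimal local law in mean square, and a second gives the central limit theorem.

The same argument covers the bulk, the edge and every $\beta>0$. We also show that the explicit centering in the original edge theorem is correct exactly for indices $k=o(n^{2/5}(\log n)^{3/10})$, and we prove that theorem in its whole range with the centering corrected.
\end{abstract}

\maketitle

\section{Introduction and Formulation of Results}

This paper concerns the fluctuations of finitely many eigenvalues, chosen by rank, of a large Gaussian random matrix. We first fix the ensembles and their normalization.

\subsection{The Gaussian Ensembles}

\begin{definition}[Gaussian $\beta$-ensemble]
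Fix $\beta>0$. The eigenvalues $x_1<\dots<x_n$ of the Gaussian $\beta$-ensemble are the ordered coordinates of a random vector with density proportional to
\[
\prod_{j<l}|x_j-x_l|^\beta\, e^{-\frac{\beta}{2}(x_1^2+\dots+x_n^2)}.
\]
\end{definition}

For $\beta=1,2,4$ this is the law of the spectrum of the Gaussian orthogonal, unitary and symplectic ensemble (GOE, GUE, GSE); see \cite{me}. In the proofs we use the rescaled eigenvalues $\lambda_j=x_j\sqrt{2/n}$.

\subsection{The Semicircle Distribution}

Let $\varrho(x)=\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. The counting function and its semicircle prediction are
\[
\cN(E)=\#\{j:\lambda_j>E\},\qquad \nu(E)=n\int_E^2\varrho(x)\ud x .
\]
For $-1\le t\le1$ we put $G(t)=\frac2\pi\int_{-1}^t\sqrt{1-x^2}\ud x$, so that $\nu(2t)=n(1-G(t))$.

\subsection{Main Results}

In \cite{gu}, Gustavsson found the Gaussian limit of eigenvalues of the GUE whose ranks are far from both $1$ and $n$. He combined the central limit theorem for determinantal processes \cite{cl,so} with asymptotics of Hermite polynomials, which he used to compute the mean and variance of $\cN$. In \cite{or}, O'Rourke passed from the GUE to the GOE and GSE by means of the Forrester--Rains identities \cite{fo}.

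Two later proofs work for every $\beta$. Bourgade, Mody and Pain \cite{bmp} treat general one-cut potentials. From the hierarchy of loop equations and a stability lemma they obtain a local law with Gaussian tails. They deduce a Wegner estimate, and finish with Johansson's change of measure \cite{jo}. Lambert and Paquette \cite{lp} obtain the central limit theorem from a detailed analysis of the Pr\"ufer phases of the tridiagonal model. Both papers prove much more than the theorems below. Our aim is a proof of these theorems that needs none of this machinery.

As in \cite{gu,or}, the notation $k\sim n^\theta$ means $k=n^{\theta+o(1)}$. The number $d$ of eigenvalues is fixed, and $\Lambda$ is always a symmetric $d\times d$ matrix with unit diagonal.

\subsubsection{Results for the Bulk and the Edge}

\begin{theorem}[The bulk]\label{thm_bulk}
Let $\beta>0$. Suppose that each $k_a/n$, $1\le a\le d$, converges to a point of $(0,1)$, and that $0<k_a-k_{a+1}\sim n^{\theta_a}$ with $0<\theta_a\le1$. Put $t_a=G^{-1}(k_a/n)$ and
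\[
X_a=\frac{x_{k_a}-t_a\sqrt{2n}}{\left(\frac{\log n}{2\beta(1-t_a^2)n}\right)^{1/2}} .
\]
Then $(X_1,\dots,X_d)\to N(0,\Lambda)$ in distribution, where $\Lambda_{ab}=1-\max_{a\le l<b}\theta_l$ for $a<b$.
\end{theorem}

\begin{theorem}[The edge]\label{thm_edge}
Let $\beta>0$. Suppose that $k_1\sim n^\gamma$ with $0<\gamma<1$, and that $0<k_{a+1}-k_a\sim n^{\theta_a}$ with $0<\theta_a<\gamma$. When $d=1$, suppose only that $k_1\to\infty$ and $k_1/n\to0$. Put $t_a=G^{-1}(1-k_a/n)$ and
\[
X_a=\frac{x_{n-k_a}-t_a\sqrt{2n}}{\left(\left(\frac1{12\pi}\right)^{2/3}\frac{2\log k_a}{\beta n^{1/3}k_a^{2/3}}\right)^{1/2}} .
\]
\begin{enumerate}
\item[(i)] We have $(X_1,\dots,X_d)\to N(0,\Lambda)$ in distribution, where $\Lambda_{ab}=1-\frac1\gamma\max_{a\le l<b}\theta_l$ for $a<b$.
\item[(ii)] The same holds with $t_a$ replaced by $1-\bigl(\frac{3\pi k_a}{4\sqrt2\,n}\bigr)^{2/3}$ if and only if $k_1=o(n^{2/5}(\log n)^{3/10})$.
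\end{enumerate}
\end{theorem}

\begin{remark}
For $\beta=1,2,4$ these are the main theorems of \cite{or}, with one necessary correction. In \cite{gu,or} the edge theorem is stated with the explicit centering of (ii) for all $\gamma<1$. That statement is false for $\gamma>2/5$, where the normalized eigenvalues tend to $-\infty$ in probability (see Appendix \ref{section:edge}). Part (ii) proves the original statement in every case in which it is true, and part (i) covers the whole range.
\end{remark}

\begin{remark}
In Theorem \ref{thm_bulk}, our proof needs only that the ratios $k_a/n$ stay in a compact subset of $(0,1)$.
\end{remark}

\begin{remark}
In \cite{or}, the Gaussian results are transferred to Wigner matrices by the Four Moment Theorem of Tao and Vu \cite{tv,tv2}; see \cite{bm,ls} for later results without moment matching. That transfer is a separate step, which we do not revisit.
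\end{remark}

\subsubsection{The Method of Proof}

Let $s$ be the Stieltjes transform of the empirical measure, and let $m$ be that of $\varrho$. The loop equation controls the quadratic expression
\[
s^2-zs+1=(s-m)(s-1/m).
\]
The numbers $s$ and $1/m$ lie in opposite half-planes, so the second factor never vanishes. We divide by it inside the expectation. This gives an exact integration by parts formula for $s-m$ itself, whose coefficients obey deterministic bounds (Lemma \ref{loop}). Testing the formula against $\overline{s-m}$ gives the local law at once. Testing it against the exponential of a smoothed counting function gives a linear differential equation, in the smoothing scale, for the characteristic function.

Several ingredients come from earlier work. The loop equation is classical \cite{jo}. The idea of testing it against a conjugate quantity to reach the microscopic scale is due to \cite{bmp}, who were inspired by \cite{lee}. Our Lemma \ref{local} is essentially the second-moment case of their Theorem 1.1 and Remark 1.3; see \cite{dlp,bsz} for recent developments of that method. We also follow \cite{bmp} in smoothing $\cN$ by the logarithm of the characteristic polynomial just above the real axis. The kernel $\Gamma$ below is the known covariance of that logarithm \cite{jo,lp}. Following the logarithm as the spectral parameter descends is familiar from the method of characteristics for Dyson Brownian motion \cite{hl,ca}. Differential equations for characteristic functions, in the Fourier variable, appear for example in \cite{lyp}.

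To our knowledge, the division by $s-1/m$ is new, as is its use to integrate the characteristic function in the scale. Because of these two steps we need no stability analysis, no moments beyond the second, no Wegner estimate and no change of measure.

\section{Estimates at a Single Point}\label{section:single}

In this section we derive the linear loop equation and the estimates that follow from it. Constants $C$ depend only on $\beta$, and $\|\cdot\|$ is the norm of $L^2(\Prob)$. We write $f[z,w]=\frac{f(z)-f(w)}{z-w}$ and $f[z,z]=f'(z)$.

\subsection{Calculations for the Semicircle}

For $z\in\C\setminus\R$ let $m(z)=\int\frac{\varrho(x)}{z-x}\ud x$. This is the root of $m^2-zm+1=0$ with $|m|<1$, and the other root is $M=1/m=z-m$. Put
\[
\eta=|\Im z|,\qquad h=|\Im M(z)|.
\]
The sign of $\Im M$ is that of $\Im z$, and the sign of $\Im m$ is opposite. Since $|\Im m|=h|m|^2$ and $m'=-m/(M-m)$, we have
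\begin{equation}\label{eq:m}
\eta=h(1-|m|^2),\qquad |M-m|\ge h,\qquad |m'|\le 1/h .
\end{equation}
Also $\Re z=(|M|+|M|^{-1})\cos\arg M$, so $|\cos\arg M|\le|\Re z|/2$. As $|M|>1$, it follows that
\begin{equation}\label{eq:h}
h\ge\sin\omega\qquad\text{if }\Re z=2\cos\omega,\quad 0<\omega<\pi .
\end{equation}

For nonreal $z,w$ define
\[
\Gamma(z,w)=-\log\bigl(1-m(z)m(w)\bigr),\qquad q(z,w)=\partial_z\Gamma(z,w).
\]
All logarithms are principal. From $z=m+1/m$ we get $m[z,w]=(1-M(z)M(w))^{-1}$. Hence
\begin{equation}\label{eq:q}
q(z,w)=\frac{m'(z)m(w)}{1-m(z)m(w)}=\frac{m[z,w]}{M(z)-m(z)},\qquad |q(z,w)|\le\frac{1}{h(1-|m(z)|)}\le\frac2\eta .
\end{equation}

\subsection{A Linear Loop Equation}

All functions in this section are symmetric in the eigenvalues. We may therefore regard $(\lambda_1,\dots,\lambda_n)$ as unordered, with density
\[
p\propto\prod_{j<l}|\lambda_j-\lambda_l|^\beta e^{-\frac{\beta n}4\sum_j\lambda_j^2}
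\]
on $\R^n$. Write $\partial_j=\partial/\partial\lambda_j$ and set
\[
s(z)=\frac1n\sum_j\frac1{z-\lambda_j},\qquad u=n(s-m),\qquad D=M-s .
\]
The imaginary parts of $M$ and $s$ have opposite signs, so $|D|\ge h+|\Im s|$. This gives the two deterministic inequalities on which the proof rests:
\begin{equation}\label{eq:key}
|D|\ge h,\qquad \frac1{n|D|}\sum_j\frac1{|z-\lambda_j|^2}=\frac{|\Im s|}{\eta|D|}\le\frac1\eta .
\end{equation}

\begin{lemma}[Linear loop equation]\label{loop}
Let $z\notin\R$, and let $F:\R^n\to\C$ be a bounded $C^1$ function with bounded gradient. Then
\begin{equation}\label{eq:loop}
\E[u(z)F]=\E\left[\Bigl(1-\frac2\beta\Bigr)\frac{s'(z)}{D(z)}F+\frac2\beta\,\cD_zF+\frac2\beta R(z)F\right],
\end{equation}
where
\[
\cD_zF=\frac1{nD(z)}\sum_j\frac{\partial_jF}{z-\lambda_j},\qquad R(z)=\frac1{n^2D(z)^2}\sum_j\frac1{(z-\lambda_j)^3}.
\]
Moreover, $|s'/D|\le1/\eta$ and $|R|\le1/(n\eta^2h)$.
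\end{lemma}

\begin{proof}
Since $\beta>0$, the density $p$ is locally absolutely continuous in each variable and its partial derivatives are integrable. So $\sum_j\int\partial_j\bigl(\frac{Hp}{z-\lambda_j}\bigr)=0$ for every $H$ satisfying the hypotheses on $F$. That is,
\[
\E\biggl[\sum_j\frac{\partial_jH}{z-\lambda_j}+H\biggl(-ns'+\beta\sum_{j\ne l}\frac1{(z-\lambda_j)(\lambda_j-\lambda_l)}-\frac{\beta n}2\sum_j\frac{\lambda_j}{z-\lambda_j}\biggr)\biggr]=0 .
\]
By symmetrization, the double sum equals
\[
\frac12\sum_{j\neq l}\frac1{(z-\lambda_j)(z-\lambda_l)}=\frac12(n^2s^2+ns').
\]
The last sum equals $n(zs-1)$. Since $n(s^2-zs+1)=-uD$, we obtain
\[
\E[uDH]=\E\biggl[\Bigl(1-\frac2\beta\Bigr)s'H+\frac2{\beta n}\sum_j\frac{\partial_jH}{z-\lambda_j}\biggr].
\]
Now take $H=F/D$, which is allowed because $|D|\ge h>0$. We have $\partial_j(1/D)=1/(nD^2(z-\lambda_j)^2)$, and \eqref{eq:loop} follows. The two bounds follow from \eqref{eq:key} and $|z-\lambda_j|\ge\eta$.
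\end{proof}

\begin{lemma}[Local law]\label{local}
For all $z\notin\R$,
\[
\|u(z)\|\le\frac C\eta\Bigl(1+\frac1{n\eta h}\Bigr).
\]
\end{lemma}

\begin{proof}
Take $F=\overline{u(z)}$. Then $\partial_jF=(\bar z-\lambda_j)^{-2}$, so $|\cD_zF|\le\eta^{-2}$ by \eqref{eq:key}. Lemma \ref{loop} gives
\[
\|u\|^2\le\frac C\eta\Bigl(1+\frac1{n\eta h}\Bigr)\|u\|+\frac C{\eta^2},
\]
and we solve this quadratic inequality.
\end{proof}

\subsection{The Smoothed Counting Function}

For $z\notin\R$ define
\[
L(z)=\sum_j\log(z-\lambda_j)-n\int\log(z-x)\varrho(x)\ud x .
\]
Then $L'=u$, $L(\bar z)=\overline{L(z)}$, and $L(z)\to0$ as $\eta\to\infty$. Since $\partial_jL(w)=-1/(w-\lambda_j)$, we have
\begin{equation}\label{eq:Q}
Q(z,w):=\cD_zL(w)=\frac{s[z,w]}{D(z)} .
\end{equation}
Note that the coefficient $s'/D$ in \eqref{eq:loop} is $Q(z,z)$. The next two lemmas say that $Q$ is nearly deterministic and that $\Im L$ nearly counts eigenvalues.

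\begin{lemma}\label{kernel}
Suppose that $|\Im z|=|\Im w|=\eta$, that $n\eta h(z)\ge1$, and that $n\eta h(w)\ge1$. Then
\[
\|Q(z,w)-q(z,w)\|\le\frac C{n\eta^2h(z)} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:q}, $m[z,w]=q(z,w)(D(z)+u(z)/n)$. Therefore
\[
Q(z,w)-q(z,w)=\frac{u[z,w]+u(z)q(z,w)}{nD(z)} .
\]
We know that $|D|\ge h$, $|q|\le2/\eta$ and $\|u(z)\|\le C/\eta$, so it remains to show that $\|u[z,w]\|\le C/\eta^2$. If $|z-w|\ge\eta/4$, this is immediate from Lemma \ref{local}. Otherwise we use
\[
u[z,w]=\frac1{2\pi\ii}\oint_{|\zeta-z|=\eta/2}\frac{u(\zeta)\ud\zeta}{(\zeta-z)(\zeta-w)} .
\]
On this circle $|\Im\zeta|\ge\eta/2$, and $h(\zeta)\ge h(z)/3$ by Harnack's inequality, since $h$ is positive and harmonic in each half-plane. Lemma \ref{local} thus gives $\|u(\zeta)\|\le C/\eta$ on the circle, and the bound follows.
\end{proof}

\begin{lemma}\label{smooth}
Let $z=E+\ii\eta$ with $|E|<2$, $\eta>0$ and $n\eta h\ge1$. Then
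\[
\bigl\|\Im L(z)-\pi(\cN(E)-\nu(E))\bigr\|\le C+2\pi n\eta|\Im m(z)| .
\]
\end{lemma}

\begin{proof}
For $x\in\R$ let $\vartheta=\arg(z-x)\in(0,\pi)$, so that $\eta/(z-x)=e^{-\ii\vartheta}\sin\vartheta$. The function $\vartheta-\sin\vartheta\cos\vartheta=2\int_0^\vartheta\sin^2v\ud v$ is within $\pi\sin^2\vartheta$ of $0$ when $\vartheta\le\pi/2$. It is within $\pi\sin^2\vartheta$ of $\pi$ when $\vartheta>\pi/2$. In other words,
\[
\Bigl|\arg(z-x)-\eta\Re\frac1{z-x}-\pi\mathbf 1_{x>E}\Bigr|\le\pi\eta\Bigl|\Im\frac1{z-x}\Bigr| .
\]
Sum this over the eigenvalues, integrate it against $n\varrho$, and subtract. We find
\begin{align*}
|\Im L(z)-\pi(\cN(E)-\nu(E))|&\le\eta|u|+\pi n\eta(|\Im s|+|\Im m|)\\
&\le(1+\pi)\eta|u|+2\pi n\eta|\Im m| .
\end{align*}
Lemma \ref{local} completes the proof.
\end{proof}

\section{Joint Limiting Distribution of Several Eigenvalues}

\subsection{A Central Limit Theorem for the Counting Function}

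The following definition lets us treat the bulk and the edge together.

\begin{definition}
Let $K=K(n)\to\infty$. Real sequences $\nu_1,\dots,\nu_d$ are \emph{admissible for $(K,\Lambda)$} if there is $c>0$ such that $cK\le\nu_a\le\min\{K/c,(1-c)n\}$ for all $a$ and all large $n$, and
\[
1-\frac{\log(1+|\nu_a-\nu_b|)}{\log K}\longrightarrow\Lambda_{ab}\qquad(1\le a,b\le d).
\]
\end{definition}

From now on $n$ is large and constants may also depend on $c$ and $d$. We write $A\asymp B$ when $A/B$ lies between two positive constants, or when $A=B=0$.

\begin{theorem}\label{clt}
Let $E_a=E_a(n)\in(-2,2)$ be such that the numbers $\nu_a=\nu(E_a)$ are admissible for $(K,\Lambda)$, and put $\sigma=\pi^{-1}\sqrt{\beta^{-1}\log K}$. Then
\[
\Bigl(\frac{\cN(E_a)-\nu_a}{\sigma}\Bigr)_{1\le a\le d}\longrightarrow N(0,\Lambda)
\]
in distribution.
\end{theorem}

To prepare for the proof, write $E_a=2\cos\omega_a$ with $0<\omega_a<\pi$, and set
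\[
r=\min_a\sin\omega_a,\qquad \eta_0=\frac1{nr},\qquad m_a=m(E_a+\ii\eta_0).
\]
The height $\eta_0$ is comparable to the eigenvalue spacing near $E_a$. We need one deterministic calculation.

\begin{lemma}\label{cov}
We have $\sin\omega_a\asymp r\asymp(K/n)^{1/3}$, $|\Im m_a|\asymp r$, and
\[
g_{ab}:=\log\left|\frac{1-m_am_b}{1-m_a\overline{m_b}}\right|=\log\frac K{1+|\nu_a-\nu_b|}+O(1).
\]
\end{lemma}

\begin{proof}
For $0\le\omega\le\pi$ we have $\nu(2\cos\omega)=\frac{2n}\pi\int_0^\omega\sin^2v\ud v\asymp n\omega^3$. By admissibility, $\omega_a\asymp(K/n)^{1/3}$ and $\omega_a$ stays away from $\pi$. Hence $\sin\omega\asymp r\asymp(K/n)^{1/3}$ for all $\omega$ between $\omega_a$ and $\omega_b$. With $\delta=\eta_0/r=1/(nr^2)$, this gives
\[
\delta\asymp r/K=o(r),\qquad |\omega_a-\omega_b|\asymp\delta|\nu_a-\nu_b| .
\]
By \eqref{eq:m} and \eqref{eq:h}, $|m'|\le1/r$ on the vertical line above $E_a$. Since $m(E_a+\ii0)=e^{-\ii\omega_a}$, we get $m_a=e^{-\ii\omega_a}+O(\delta)$. Thus $|\Im m_a|\asymp r$ and $h(E_a+\ii\eta_0)=|\Im m_a|/|m_a|^2\asymp r$. Then \eqref{eq:m} shows that $1-|m_a|\asymp\delta$. Now
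\[
|1-m_am_b|=2\sin\tfrac{\omega_a+\omega_b}2+O(\delta)\asymp r,\qquad |1-m_a\overline{m_b}|=2\bigl|\sin\tfrac{\omega_a-\omega_b}2\bigr|+O(\delta).
\]
The second quantity is also at least $1-|m_a|\asymp\delta$. It is therefore comparable to $\delta+|\omega_a-\omega_b|\asymp\delta(1+|\nu_a-\nu_b|)$. As $r/\delta\asymp K$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Fix $\tau\in\R^d$, and put $\alpha_a=\tau_a/(\pi\sigma)$ and $\epsilon=\max_a|\alpha_a|$, so that $\epsilon\to0$. For $\eta\ge\eta_0$ let $z_a=E_a+\ii\eta$ and
\[
F=\exp\Bigl(\ii\sum_{a=1}^d\alpha_a\Im L(z_a)\Bigr),\qquad\phi(\eta)=\E F .
\]
By \eqref{eq:h}, we have $h(z_a)\ge r$ and so $n\eta h(z_a)\ge1$. Lemmas \ref{smooth} and \ref{cov} give
\begin{equation}\label{eq:reduce}
\E\exp\Bigl(\ii\sum_{a=1}^d\tau_a\frac{\cN(E_a)-\nu_a}\sigma\Bigr)=\phi(\eta_0)+O(\epsilon).
\end{equation}

We compute $\phi(\eta_0)$ by differentiating in $\eta$. Put $z_{-a}=\overline{z_a}$ and $c_{\pm a}=\pm\alpha_a/2$, and let unmarked sums run over $\{\pm1,\dots,\pm d\}$. Then $F=\exp(\sum_ac_aL(z_a))$ and $|F|=1$. By \eqref{eq:Q}, $\cD_zF=F\sum_bc_bQ(z,z_b)$. Write $\dot z_a=\pm\ii$ for the derivative of $z_a$ in $\eta$. Since $L'=u$ and $|u|\le2n/\eta$, we may differentiate under the expectation, and Lemma \ref{loop} yields
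\begin{align*}
\phi'&=\sum_ac_a\dot z_a\,\E[u(z_a)F]\\
&=\sum_ac_a\dot z_a\,\E\biggl[F\biggl(\Bigl(1-\frac2\beta\Bigr)Q(z_a,z_a)+\frac2\beta\sum_bc_bQ(z_a,z_b)+\frac2\beta R(z_a)\biggr)\biggr].
\end{align*}
By Lemmas \ref{loop} and \ref{kernel}, dropping $R$ and replacing $Q$ by $q$ costs $O(\epsilon/(n\eta^2r))$. Because $\Gamma$ is symmetric and $q=\partial_z\Gamma$, the result is
\begin{equation}\label{eq:ode}
\phi'=\psi'\phi+O(\epsilon\eta_0/\eta^2),
\end{equation}
where
\[
\psi(\eta)=\Bigl(\frac12-\frac1\beta\Bigr)\sum_ac_a\Gamma(z_a,z_a)+\frac1\beta\sum_{a,b}c_ac_b\Gamma(z_a,z_b).
\]

For fixed $n$, we have $\phi\to1$ and $\psi\to0$ as $\eta\to\infty$. By \eqref{eq:q}, $|\psi'|\le C\epsilon/\eta\le1/(2\eta)$, so $|e^{\psi(\eta_0)-\psi(\eta)}|\le(\eta/\eta_0)^{1/2}$. Integrating $(\phi e^{-\psi})'$ from $\eta_0$ to $\infty$ and using \eqref{eq:ode}, we obtain
\begin{equation}\label{eq:solve}
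|\phi(\eta_0)-e^{\psi(\eta_0)}|\le C\epsilon\int_{\eta_0}^\infty\Bigl(\frac\eta{\eta_0}\Bigr)^{1/2}\frac{\eta_0}{\eta^2}\ud\eta=2C\epsilon .
\end{equation}

It remains to evaluate $\psi(\eta_0)$. Its first sum is $\ii\sum_{a=1}^d\alpha_a\Im\Gamma(z_a,z_a)$, which is $O(\epsilon)$ because $|\Im\Gamma|\le\pi/2$. In the second sum we group the four terms $(\pm a,\pm b)$. By Lemma \ref{cov} and admissibility,
\[
\psi(\eta_0)=-\frac1{2\beta}\sum_{a,b=1}^d\alpha_a\alpha_bg_{ab}+O(\epsilon)\longrightarrow-\frac12\sum_{a,b=1}^d\tau_a\tau_b\Lambda_{ab}.
\]
By \eqref{eq:reduce} and \eqref{eq:solve}, the characteristic functions converge to $\exp(-\frac12\tau^{\mathsf T}\Lambda\tau)$. This limit is bounded by $1$, so $\Lambda$ is positive semidefinite, and L\'evy's continuity theorem applies.
\end{proof}

\subsection{Proof of Main Results}

The eigenvalues are now ordered again.

\begin{proof}[Proof of Theorem \ref{thm_bulk} and Theorem \ref{thm_edge}(i)]
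In the bulk, let $\ell_a=n-k_a$ and $K=n$. At the edge, let $\ell_a=k_a$ and $K=k_1$, and note that $k_a/k_1\to1$. In both cases $\nu(2t_a)=\ell_a$. For $a<b$,
\[
\log(1+|\ell_a-\ell_b|)=\Bigl(\max_{a\le l<b}\theta_l+o(1)\Bigr)\log n .
\]
So $\ell_1,\dots,\ell_d$ are admissible for $(K,\Lambda)$, with $\Lambda$ as in the respective theorem. Define
\[
Y_a=\frac{n\varrho(2t_a)}\sigma(\lambda_{n-\ell_a}-2t_a)=\frac{x_{n-\ell_a}-t_a\sqrt{2n}}{\left(\frac{\log K}{2\beta(1-t_a^2)n}\right)^{1/2}} .
\]
In the bulk, $X_a=Y_a$. At the edge, $1-t_a^2=(1+o(1))(3\pi k_a/(2n))^{2/3}$ by \eqref{eq:expand} below, so $X_a$ is $Y_a$ times a deterministic factor $1+o(1)$. It thus suffices to find the limit of $(Y_a)$.

Fix $\xi\in\R^d$ and put $E_a=2t_a+\xi_a\sigma/(n\varrho(2t_a))$. Lemma \ref{cov}, applied to the energies $2t_a$, gives $1-t_a^2\asymp(K/n)^{2/3}$. Consequently
\[
|E_a-2t_a|=O(\sigma/K)\,(1-t_a^2)=o(1-t_a^2).
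\]
So $E_a\in(-2,2)$, and $\varrho=(1+o(1))\varrho(2t_a)$ between $2t_a$ and $E_a$. Hence
\[
\nu(E_a)=\ell_a-(\xi_a+o(1))\sigma .
\]
A change of size $O(\sqrt{\log K})$ preserves admissibility, so Theorem \ref{clt} applies to the $E_a$. Finally, $\lambda_{n-\ell}\le E$ holds exactly when $\cN(E)\le\ell$. Therefore
\[
\Prob[Y_a\le\xi_a,\ 1\le a\le d]=\Prob\Bigl[\frac{\cN(E_a)-\nu(E_a)}\sigma\le\xi_a+o(1),\ 1\le a\le d\Bigr].
\]
The distribution function of $N(0,\Lambda)$ is continuous, because its marginals are standard normal. The right side therefore converges to its value at $\xi$.
\end{proof}

\appendix

\section{The Explicit Centering at the Edge}\label{section:edge}

Let $k/n\to0$, $t=G^{-1}(1-k/n)$ and $y=1-t$. Then
\[
\frac kn=\frac2\pi\int_0^y\sqrt{v(2-v)}\ud v=\frac{4\sqrt2}{3\pi}\,y^{3/2}\Bigl(1-\frac3{20}y+O(y^2)\Bigr).
\]
Inverting this relation gives
\begin{equation}\label{eq:expand}
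t=1-\kappa-\frac{\kappa^2}{10}+O(\kappa^3),\qquad\text{where }\kappa=\Bigl(\frac{3\pi k}{4\sqrt2\,n}\Bigr)^{2/3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_edge}(ii)]
Take $k=k_a$. The denominator of $X_a$ equals $(\log k/(4\beta n\kappa))^{1/2}$. By \eqref{eq:expand}, replacing $t_a$ with $1-\kappa$ changes $X_a$ into $X_a-\Delta_a$, where $\Delta_a$ is deterministic and
\[
\Delta_a=(1+o(1))\frac{\sqrt{2\beta}}5\,\frac{n\kappa^{5/2}}{\sqrt{\log k}}\asymp\frac{k_1^{5/3}}{n^{2/3}\sqrt{\log k_1}} .
\]
By part (i), the limit law is unchanged if and only if every $\Delta_a\to0$. This is equivalent to $k_1=o(n^{2/5}(\log n)^{3/10})$. If $k_1\sim n^\gamma$ with $\gamma>2/5$, then $\Delta_a\to\infty$, and $X_a-\Delta_a\to-\infty$ in probability.
\end{proof}

\end{document}
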